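\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{mdframed}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vtB}{\vartheta_B}
\newcommand{\ep}{\varepsilon}
\newcommand{\vc}[1]{{\mathbf{#1}}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vn}{\vc{n}}
\newcommand{\vB}{\vc{B}}
\newcommand{\bB}{\vc{B}_B}
\newcommand{\bfomega}{\boldsymbol{\omega}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{\mathrm{div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Curl}{\mathbf{curl}_x}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
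\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\intO}[1]{\int_\Omega #1 \dx}
\newcommand{\nb}{\|(\mathrm{data})\|}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Bog}{\mathcal{B}}
\newcommand{\Ly}{\mathcal{L}}
\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}

\begin{document}

\title{A short proof of dissipativity\\ for compressible magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\v rezina and Feireisl proved that the equations of compressible, viscous, heat conducting magnetohydrodynamics, driven by the boundary temperature and the boundary magnetic field, have a bounded absorbing set. We give a short proof of their theorem. One test temperature, large outside a thin boundary layer, controls both the thermal and the magnetic forcing. One Lyapunov function then reduces the problem to a scalar differential inequality. The argument does not need their hypothesis linking the magnetic and the velocity boundary conditions, and it gives an entering time of the order of the square root of the initial energy.
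\end{abstract}

\section{Introduction}
\label{i}

A conducting fluid that is heated and magnetized through the walls of its container may receive energy indefinitely. The first question about its long time behaviour is whether heat conduction removes this energy fast enough to keep the motion bounded.

We study this question for the \emph{compressible MHD system}. The unknowns are the density $\vr$, the temperature $\vt$, the velocity $\vu$, and the magnetic field $\vB$.

\begin{mdframed}
{\bf Equation of continuity:}
\begin{equation} \label{p1}
\partial_t \vr + \Div (\vr \vu) = 0.
\end{equation}
{\bf Momentum equation:}
\begin{equation} \label{p2}
\partial_t (\vr \vu) + \Div (\vr \vu \otimes \vu) + \bfomega \times \vr \vu + \Grad p = \Div \mathbb{S} + \Curl \vB \times \vB + \vr \Grad M.
\end{equation}
{\bf Induction equation:}
\begin{equation} \label{p3}
\partial_t \vB + \Curl (\vB \times \vu) + \Curl (\zeta(\vt) \Curl \vB) = 0, \quad \Div \vB = 0.
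\end{equation}
{\bf Internal energy balance:}
\begin{equation} \label{p4}
\partial_t (\vr e) + \Div (\vr e \vu) + \Div \vc{q} = \mathbb{S} : \Grad \vu + \zeta(\vt) |\Curl \vB|^2 - p \, \Div \vu.
\end{equation}
\end{mdframed}

Here $\bfomega \in \R^3$ is the angular velocity of the frame, $M = G + \frac12 |\bfomega \times x|^2$ with a gravitational potential $G = G(t,x)$, and
\[
\mathbb{S} = \mu(\vt) \mathbb{D} \vu + \eta(\vt) \Div \vu \, \mathbb{I}, \qquad
\mathbb{D} \vu = \Grad \vu + \Grad^t \vu - \frac23 \Div \vu \, \mathbb{I}, \qquad
\vc{q} = - \kappa(\vt) \Grad \vt.
\]
The container is a bounded domain $\Omega \subset \R^3$. Its boundary is split in three ways into two disjoint compact sets,
\begin{equation} \label{p5}
\partial \Omega = \Gamma^{\vu}_D \cup \Gamma^{\vu}_N = \Gamma^{\vt}_D \cup \Gamma^{\vt}_N = \Gamma^{\vB}_D \cup \Gamma^{\vB}_N,
\end{equation}
so each of the six sets is a union of components of $\partial \Omega$.

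\begin{mdframed}
{\bf Boundary conditions:}
\begin{equation} \label{p6}
\begin{aligned}
\vu &= 0 \ \mbox{on}\ \Gamma^{\vu}_D, &\qquad \vu \cdot \vn = 0,\ (\mathbb{S} \vn) \times \vn &= 0 \ \mbox{on}\ \Gamma^{\vu}_N, \\
\vt &= \vtB \ \mbox{on}\ \Gamma^{\vt}_D, & \vc{q} \cdot \vn &= 0 \ \mbox{on}\ \Gamma^{\vt}_N, \\
\vB \times \vn &= \vc{b}_\tau \ \mbox{on}\ \Gamma^{\vB}_D, & \vB \cdot \vn = b_\nu,\ (\vB \times \vu + \zeta \Curl \vB) \times \vn &= 0 \ \mbox{on}\ \Gamma^{\vB}_N.
\end{aligned}
\end{equation}
\end{mdframed}

The motion conserves the total mass and the $L^2$--orthogonal projection $\Pi \vB$ of $\vB$ onto the space
\[
\mathcal{H}(\Omega) = \left\{ \vc{h} \in L^2(\Omega; \R^3) \ \Big|\ \Curl \vc{h} = 0,\ \Div \vc{h} = 0,\ \vc{h} \times \vn|_{\Gamma^{\vB}_D} = 0,\ \vc{h} \cdot \vn|_{\Gamma^{\vB}_N} = 0 \right\}.
\]
As in \cite{BF}, we prescribe
\begin{equation} \label{p7}
\intO{\vr} = m_0, \qquad \Pi \vB = 0.
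\end{equation}

\subsection{Levinson dissipativity}

The total energy is
\[
\En(t) = \intO{E(t, \cdot)}, \qquad E = \frac12 \vr |\vu|^2 + \vr e(\vr, \vt) + \frac12 |\vB|^2.
\]
The system is \emph{dissipative in the sense of Levinson} if the energy of every global solution eventually stays below a level $\En_\infty$ determined by the data alone. B\v rezina and Feireisl \cite[Theorem 3.1]{BF} proved this for weak solutions when $\Gamma^{\vu}_D$ and $\Gamma^{\vt}_D$ are not empty. They also assume
\begin{equation} \label{p8}
\Gamma^{\vB}_D \subset \Gamma^{\vu}_D,
\end{equation}
unless the magnetic boundary data are, for large times, traces of a field with zero divergence and zero curl. We reprove their theorem, without \eqref{p8}, as Theorem \ref{T} below.

\subsection{Strategy of the proof}

The proof in \cite{BF} first builds special extensions of the boundary data. This takes two mixed elliptic problems and a solenoidal boundary layer corrector. It then combines energy and pressure estimates on unit time intervals, through a lemma proved in six steps and an iteration. We replace these two parts as follows.

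\begin{itemize}
\item \emph{A large test temperature.} The ballistic energy inequality holds for every positive extension $\Theta$ of $\vtB$, and $\Theta$ multiplies the dissipation. We take $\Theta = 1/\ep$ outside a boundary layer of width $\ep$. The enlarged dissipation absorbs the forcing, and the magnetic data can be extended by an arbitrary $C^1$ field.

\item \emph{A Lyapunov function.} Let $Y \approx 1 + \En$ be the ballistic energy and $D$ the dissipation. The energy and the pressure estimates take the form
\[
Y' + \tfrac12 D \leq \delta Y^{1/2} + c(\delta), \qquad
c_1 Y^{11/10} \leq I' + c_2 Y^{3/5} D, \qquad |I| \leq c_2 Y^{1/2},
\]
where $\delta > 0$ is arbitrary. Multiplying the first by $Y^{3/5}$ allows us to eliminate $D$. What remains is a closed inequality for $2 c_2 Y^{8/5} - I$.
\end{itemize}

\subsection{Earlier work, organization of the paper}

Absorbing sets for isentropic flows with adiabatic exponent above $5/3$ were found by Feireisl and Petzeltov\'a \cite{FP}. Weak solutions based on the ballistic energy are due to Chaudhuri and Feireisl \cite{CF} and, for MHD, to Feireisl et al.\ \cite{FGKS}. The proof in \cite{BF}, the only one we know, extends the work of Feireisl and \'Swierczewska-Gwiazda \cite{FS} on the Rayleigh--B\'enard problem. From \cite{BF,FS} we keep the use of the Third law of thermodynamics, the treatment of the potential force, and the Bogovskii test function with the exponent $1/15$, together with the accompanying interpolation. These steps are proved in full below.

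Our two devices have known antecedents. The logarithmic cut--off combined with Hardy's inequality goes back to Hopf \cite{Hopf}, who extended boundary velocities. Lyapunov functions with a Bogovskii corrector give decay to equilibrium for barotropic flows, see Fang, Zi and Zhang \cite{FZZ}, Peng, Shi and Wu \cite{PSW}, and Song and Xiong \cite{SX}. What appears to be new is to make the test temperature large, and to attach the corrector to a power of the ballistic energy.

Section \ref{w} lists the hypotheses and the four standard tools that we quote. The theorem is stated and proved in Section \ref{AS}. Section \ref{C} contains a few comments.

\section{Main hypotheses, weak solutions}
\label{w}

We write $\| \cdot \|_q$ and $\| \cdot \|_{1,q}$ for the norms of $L^q(\Omega)$ and $W^{1,q}(\Omega)$, and $\langle f \rangle$ for the mean of $f$ over $\Omega$. The notation $f \lesssim g$ stands for $f \leq c g$, and $f \approx g$ for $f \lesssim g \lesssim f$. Constants depend only on $\Omega$, the splittings \eqref{p5}, the constitutive functions, and an upper bound for the quantity $\nb$ in \eqref{w7}. Any further dependence is displayed, as in $c(\delta)$.

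\subsection{Equation of state}
\label{w-eos}

The constitutive hypotheses are those of \cite{BF}. With $Z = \vr / \vt^{3/2}$ and a constant $a > 0$, the pressure, the internal energy and the entropy are given by
\begin{equation} \label{w1}
p = \vt^{5/2} P(Z) + \frac{a}{3} \vt^4, \qquad
\vr e = \frac32 \vt^{5/2} P(Z) + a \vt^4, \qquad
\vr s = \vr \mathcal{S}(Z) + \frac{4a}{3} \vt^3.
\end{equation}
Here $P \in C^1[0,\infty)$, $P(0) = 0$, $P' > 0$, and
\begin{equation} \label{w2}
\mathcal{S}'(Z) = - \frac32 \, \frac{\frac53 P(Z) - P'(Z) Z}{Z^2} < 0, \qquad
\lim_{Z \to \infty} \frac{P(Z)}{Z^{5/3}} = p_\infty > 0, \qquad
\lim_{Z \to \infty} \mathcal{S}(Z) = 0.
\end{equation}

We need two consequences. Since $P(Z)/Z^{5/3}$ decreases, $p_\infty Z^{5/3} \leq P(Z) \lesssim 1 + Z^{5/3}$. Hence
\begin{equation} \label{w3}
\vr^{5/3} + \vt^4 \lesssim p \approx \vr e \lesssim 1 + \vr^{5/3} + \vt^4.
\end{equation}
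Moreover,
\begin{equation} \label{w4}
0 \leq \vr s \leq \delta \vr + c(\delta) (1 + \vt^3) \quad \mbox{for every}\ \delta > 0.
\end{equation}
To see this, choose $r$ such that $\mathcal{S} \leq \delta$ on $[r, \infty)$. Near zero, $|\mathcal{S}'(Z)| \leq \frac52 P(Z)/Z^2 \lesssim 1/Z$, so $Z \mathcal{S}(Z)$ is bounded on $(0,r]$. Thus $\vr \mathcal{S}(Z) = \vt^{3/2} Z \mathcal{S}(Z) \leq c(\delta) \vt^{3/2}$ for $Z \leq r$.

\subsection{Transport coefficients}

The functions $\mu, \eta, \zeta, \kappa$ are continuously differentiable, and
\begin{equation} \label{w5}
\mu(\vt) \approx \zeta(\vt) \approx 1 + \vt, \qquad 0 \leq \eta(\vt) \lesssim 1 + \vt, \qquad \kappa(\vt) \approx 1 + \vt^\beta, \quad \beta > 6.
\end{equation}

\subsection{Boundary data}
\label{w-bd}

Let $\Omega$ be of class $C^2$. The data are defined for all $t \in \R$, with $\vtB > 0$ and $\vc{b}_\tau \cdot \vn = 0$. Denote by $BC^1$ the space of $C^1$ functions of $(t,x)$ that are bounded together with their first derivatives. We assume that
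\begin{equation} \label{w7}
\nb = m_0 + |\bfomega| + \| G \|_{BC^1} + \sup \vtB^{-1} + \| \vtB \|_{BC^1} + \| \vc{b}_\tau \|_{BC^1} + \| b_\nu \|_{BC^1} < \infty.
\end{equation}
This quantity is dominated by the one in \cite[formula (3.1)]{BF}.

The nearest point projection onto $\partial \Omega$ is $C^1$ in a collar of the boundary. Composing with it, we extend $\vtB$ to a collar of $\Gamma^{\vt}_D$. In the same way we extend the field equal to $\vn \times \vc{b}_\tau$ on $\Gamma^{\vB}_D$ and to $b_\nu \vn$ on $\Gamma^{\vB}_N$, and we multiply it by a fixed cut--off function. The result $\bB$ satisfies
\begin{equation} \label{w8}
\bB \times \vn|_{\Gamma^{\vB}_D} = \vc{b}_\tau, \qquad \bB \cdot \vn|_{\Gamma^{\vB}_N} = b_\nu, \qquad \| \bB \|_{BC^1(\R \times \overline{\Omega})} \lesssim 1.
\end{equation}

\subsection{Standard tools}

Suppose $\Gamma^{\vu}_D \ne \emptyset$ and $\Gamma^{\vt}_D \ne \emptyset$. Let $d(x) = \mathrm{dist}(x, \Gamma^{\vt}_D)$, and fix $1 < q < \infty$.

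\begin{itemize}
\item {\bf Hardy--Poincar\'e inequality.} If $v \in W^{1,2}(\Omega)$ vanishes on $\Gamma^{\vt}_D$, then
\begin{equation} \label{Hardy}
\| v \|_2 + \| v/d \|_2 \lesssim \| \Grad v \|_2.
\end{equation}
This combines Poincar\'e's inequality with Hardy's inequality in $W^{1,2}_0(\Omega)$ \cite{OK}, applied after cutting $v$ off near $\Gamma^{\vt}_N$.

\item {\bf Trace--free Korn inequality} \cite[Section 3]{LN}. If $\vu \in W^{1,q}(\Omega; \R^3)$ vanishes on $\Gamma^{\vu}_D$, then
\begin{equation} \label{Korn}
\| \vu \|_{1,q} \lesssim \| \mathbb{D} \vu \|_q.
\end{equation}

\item {\bf Gaffney inequality.} If $\vc{b}$, $\Curl \vc{b}$, $\Div \vc{b}$ are in $L^2$, with $\vc{b} \times \vn = 0$ on $\Gamma^{\vB}_D$ and $\vc{b} \cdot \vn = 0$ on $\Gamma^{\vB}_N$, then
\begin{equation} \label{Gaffney}
\| \vc{b} \|_{1,2} \lesssim \| \Curl \vc{b} \|_2 + \| \Div \vc{b} \|_2 + \| \Pi \vc{b} \|_2.
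\end{equation}
With $\| \vc{b} \|_2$ as the last term, this follows from \cite[Theorems 2.9 and 2.12]{ABDG} and a cut--off separating $\Gamma^{\vB}_D$ from $\Gamma^{\vB}_N$. The usual compactness argument replaces $\| \vc{b} \|_2$ by $\| \Pi \vc{b} \|_2$.

\item {\bf Bogovskii operator} \cite[Chapter III]{Galdi}, \cite{GHH}. There is a linear operator $\Bog$, independent of $q$ and vanishing on constants, such that $\Div \Bog[f] = f - \langle f \rangle$ and the maps
\begin{equation} \label{Bog}
\Bog : L^q(\Omega) \to W^{1,q}_0(\Omega; \R^3), \qquad
\Bog : \big( W^{1,q'}(\Omega) \big)^* \to L^q(\Omega; \R^3), \quad q' = \frac{q}{q-1},
\end{equation}
are bounded. If $f \in C^\infty_c(\Omega)$ and $\langle f \rangle = 0$, then $\Bog[f] \in C^\infty_c(\Omega; \R^3)$.
\end{itemize}

\subsection{Weak solutions}

We abbreviate
\begin{align*}
\mathbb{T} &= \vr \vu \otimes \vu - \mathbb{S} - \vB \otimes \vB + \tfrac12 |\vB|^2 \mathbb{I}, \qquad \vc{f} = \vr \Grad M - \bfomega \times \vr \vu, \\
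\sigma &= \frac{1}{\vt} \left( \mathbb{S} : \Grad \vu + \frac{\kappa(\vt) |\Grad \vt|^2}{\vt} + \zeta(\vt) |\Curl \vB|^2 \right), \\
J[\bfphi] &= \intO{ \Big( \vB \cdot \partial_t \bfphi - (\vB \times \vu) \cdot \Curl \bfphi - \zeta(\vt) \Curl \vB \cdot \Curl \bfphi \Big) }.
\end{align*}
Throughout the paper, relations containing time derivatives are meant in the sense of distributions on $(T, \infty)$.

\begin{mdframed}
\begin{Definition}[{\bf Weak solution}] \label{Def}
A \emph{weak solution} in $(T,\infty) \times \Omega$ is a quadruple $(\vr, \vt, \vu, \vB)$ with the following properties, all integrals being absolutely convergent.
\begin{itemize}
\item {\bf Regularity.} We have $\vr \geq 0$, $\vt > 0$ a.e., $\Div \vB = 0$, and, locally in time,
\begin{gather*}
\vr \in L^\infty_t L^{5/3}_x, \quad \vr \vu \in L^\infty_t L^{5/4}_x, \quad \vt \in L^\infty_t L^4_x, \quad \vB \in L^\infty_t L^2_x, \\
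\vu, \vt \in L^2_t W^{1,2}_x, \quad \Curl \vB \in L^2_t L^2_x.
\end{gather*}
The conditions on $\vu$, $\vu \cdot \vn$, $\vt$, $\vB \times \vn$, $\vB \cdot \vn$ in \eqref{p6} hold in the sense of traces.

\item {\bf Equation of continuity.} For $b(z) = z$, and for each $b \in C^1(\R)$ with $b' \in C_c(\R)$,
\begin{equation} \label{w9}
\int_T^\infty \!\! \intO{ \Big( b(\vr) \partial_t \xi + b(\vr) \vu \cdot \Grad \xi + \big( b(\vr) - \vr b'(\vr) \big) \xi \, \Div \vu \Big) } \dt = 0
\end{equation}
whenever $\xi \in C^1_c((T,\infty) \times \overline{\Omega})$.

\item {\bf Momentum equation.} If $\bfphi \in C^1_c((T,\infty) \times \overline{\Omega}; \R^3)$, $\bfphi|_{\Gamma^{\vu}_D} = 0$, $\bfphi \cdot \vn|_{\Gamma^{\vu}_N} = 0$, then
\begin{equation} \label{w10}
\int_T^\infty \!\! \intO{ \Big( \vr \vu \cdot \partial_t \bfphi + p \, \Div \bfphi + \mathbb{T} : \Grad \bfphi + \vc{f} \cdot \bfphi \Big) } \dt = 0.
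\end{equation}

\item {\bf Induction equation.} If $\bfphi \in C^1_c((T,\infty) \times \overline{\Omega}; \R^3)$, $\bfphi \times \vn|_{\Gamma^{\vB}_D} = 0$, $\bfphi \cdot \vn|_{\Gamma^{\vB}_N} = 0$, then
\begin{equation} \label{w11}
\int_T^\infty J[\bfphi] \dt = 0.
\end{equation}

\item {\bf Ballistic energy inequality.} If $\Theta \in C^1((T,\infty) \times \overline{\Omega})$, $\Theta > 0$, $\Theta|_{\Gamma^{\vt}_D} = \vtB$, then
\begin{align}
&\ddt \intO{ \big( E - \Theta \vr s - \bB \cdot \vB \big) } + \intO{ \Theta \sigma } \nonumber \\
&\quad \leq - \intO{ \Big( \vr s \, (\partial_t \Theta + \vu \cdot \Grad \Theta) + \frac{\vc{q}}{\vt} \cdot \Grad \Theta \Big) } - J[\bB] + \intO{ \vr \vu \cdot \Grad M }. \label{w12}
\end{align}
\end{itemize}
\end{Definition}
\end{mdframed}

\begin{Remark}
This class contains the weak solutions of \cite[Definition 2.1]{BF}. Those also satisfy an entropy inequality, which we do not use. The extension $\bB$ in \cite{BF} is solenoidal, but \eqref{w12} does not depend on the extension, cf.\ \cite[Remark 2.2]{BF}. Indeed, let $\vc{w}$ be the difference of two extensions. The test fields in \eqref{w11} need not be solenoidal, here or in \cite{BF}, so $\psi(t) \vc{w}$ is admissible for $\psi \in C^1_c(T,\infty)$ (by density, if $\vc{w}$ has only Sobolev regularity). Thus $\ddt \intO{\vB \cdot \vc{w}} = J[\vc{w}]$, and both sides of \eqref{w12} change by the same amount.
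\end{Remark}

\section{Bounded absorbing set}
\label{AS}

The following result contains \cite[Theorem 3.1]{BF}.

\begin{mdframed}
\begin{Theorem}[{\bf Bounded absorbing set}] \label{T}
Let $\Omega \subset \R^3$ be a bounded $C^2$ domain with boundary split as in \eqref{p5}, where
\[
\Gamma^{\vu}_D \ne \emptyset, \qquad \Gamma^{\vt}_D \ne \emptyset.
\]
Assume the hypotheses of Sections \ref{w-eos}--\ref{w-bd}.

Then there is a constant $A = A(\nb) \geq 1$ such that every weak solution in $(T,\infty) \times \Omega$ obeying \eqref{p7} satisfies
\begin{equation} \label{main}
\sqrt{\En(t)} \leq A + \left[ A \sqrt{\En(t_0)} - \frac{t - t_0}{A} \right]^+
\end{equation}
for all $t_0 < t$ outside a null subset of $(T,\infty)$. In particular, there is $\tau > 0$ such that
\begin{equation} \label{main2}
\En(t) < \En_\infty := A^2 + 1 \quad \mbox{for}\ t > T + \tau.
\end{equation}
If $\En_T = \esslimsup_{t \to T+} \En(t)$ is finite, one can take $\tau = 1 + A^2 \sqrt{\En_T}$.
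\end{Theorem}
\end{mdframed}

\begin{Remark}
The energy of a weak solution is defined for a.a.\ $t$, and we prove $\En \leq A^2$ a.e.\ in $(T + \tau, \infty)$. Hence \eqref{main2} holds at every time once instantaneous values are assigned by one--sided essential limits, as in \cite[Remark 3.3]{BF}.
\end{Remark}

\subsection{Extension of the boundary temperature}

Fix a smooth function $\chi : \R \to [0,1]$ with $\chi = 0$ on $(-\infty, 0]$ and $\chi = 1$ on $[1, \infty)$. For $\ep \in (0,1)$ smaller than the width of the collar, set
\begin{equation} \label{A1}
\Theta = \chi_\ep \vtB + \frac{1 - \chi_\ep}{\ep}, \qquad \chi_\ep(x) = \chi \left( \ep^2 \log \frac{\ep}{d(x)} \right).
\end{equation}
We have $\chi_\ep = 1$ near $\Gamma^{\vt}_D$, $\chi_\ep = 0$ where $d \geq \ep$, and $|\Grad \chi_\ep| \lesssim \ep^2/d$. So $\Theta$ is admissible in \eqref{w12}, and $\| \Theta \|_{BC^1} \leq c(\ep)$. Since $\Grad \Theta = \chi_\ep \Grad \vtB + (\vtB - \ep^{-1}) \Grad \chi_\ep$ and $|\{ d < \ep \}| \lesssim \ep$, we get
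\begin{equation} \label{A2}
\Theta \gtrsim 1, \qquad |\Grad \Theta| \lesssim \frac{\ep}{d}, \qquad \intO{ \Theta^{-3/2} } \lesssim \ep.
\end{equation}
Until $\ep$ is fixed, the constants hidden in $\lesssim$ are independent of $\ep$.

\subsection{Ballistic energy inequality}

We use \eqref{w12} with this $\Theta$ and with $\bB$ from \eqref{w8}. Put
\[
D = 1 + \intO{ \Theta \sigma } \in L^1_{\rm loc}(T, \infty).
\]

\subsubsection{Coercivity of the dissipation}

As $\mathbb{S} : \Grad \vu \geq \frac{\mu}{2} |\mathbb{D} \vu|^2$ and $\Theta \gtrsim 1$, hypothesis \eqref{w5} gives
\begin{equation} \label{A3}
\| \sqrt{\Theta} \, \mathbb{D} \vu \|_2 + \| \Curl \vB \|_2 + \| \sqrt{\kappa} \, \vt^{-1} \Grad \vt \|_2 \lesssim D^{1/2}.
\end{equation}
The function $v = [\vt^{\beta/2} - \sup \vtB^{\beta/2}]^+$ vanishes on $\Gamma^{\vt}_D$, and $|\Grad v| \lesssim \sqrt{\kappa} \, \vt^{-1} |\Grad \vt|$. Apply \eqref{Korn} to $\vu$, \eqref{Gaffney} to $\vB - \bB$, and \eqref{Hardy} to $\min \{ v, k \}$ with $k \to \infty$. Recalling $\Div \vB = 0$, $\Pi \vB = 0$ and $\vt^\beta \lesssim 1 + v^2$, we obtain
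\begin{equation} \label{A4}
\| \vu \|_{1,2} + \| \vB \|_{1,2} + \| v \|_2 + \| v/d \|_2 \lesssim D^{1/2}, \qquad \| \vt \|_6 \lesssim \| \vt \|_\beta \lesssim D^{1/\beta}.
\end{equation}
In a weaker norm, the size of $\Theta$ yields a small factor. By the embedding $W^{1,6/5} \hookrightarrow L^2$, \eqref{Korn}, and \eqref{A2},
\begin{equation} \label{A5}
\| \vu \|_2 \lesssim \| \mathbb{D} \vu \|_{6/5} \leq \| \Theta^{-1/2} \|_3 \, \| \sqrt{\Theta} \, \mathbb{D} \vu \|_2 \lesssim \ep^{1/3} D^{1/2}.
\end{equation}

\subsubsection{Estimates of the two leading integrals}

Two integrals on the right of \eqref{w12} have the same order as $D$. For the magnetic one, \eqref{A4} and \eqref{A5} give
\begin{equation} \label{A6}
\left| \intO{ (\vB \times \vu) \cdot \Curl \bB } \right| \lesssim \| \vB \|_2 \| \vu \|_2 \lesssim \ep^{1/3} D.
\end{equation}
For the thermal one, we use $\sqrt{\kappa} \lesssim 1 + v$ and \eqref{A2}--\eqref{A4}:
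\begin{equation} \label{A7}
\left| \intO{ \frac{\vc{q}}{\vt} \cdot \Grad \Theta } \right|
\lesssim D^{1/2} \| \sqrt{\kappa} \, \Grad \Theta \|_2
\lesssim D^{1/2} \big( \ep \| v/d \|_2 + c(\ep) \big)
\lesssim \ep D + c(\ep) D^{1/2}.
\end{equation}
\emph{We now fix $\ep = \ep(\nb)$} so small that the sum of the left--hand sides of \eqref{A6} and \eqref{A7} is at most $\frac14 D + c D^{1/2}$. From here on, $\| \Theta \|_{BC^1} \lesssim 1$.

\subsubsection{Estimates of the remaining integrals}

By \eqref{w9}, $\intO{ \vr \vu \cdot \Grad M } = \ddt \intO{ \vr M } - \intO{ \vr \partial_t M }$. We therefore define
\[
Y = c_0 + \intO{ \big( E - \Theta \vr s - \bB \cdot \vB - \vr M \big) }.
\]
According to \eqref{w3} and \eqref{w4},
\[
\intO{ \big| \Theta \vr s + \bB \cdot \vB + \vr M \big| } \lesssim 1 + \intO{ (\vt^3 + |\vB|) } \lesssim 1 + \En^{3/4}.
\]
So the constant $c_0$ can be chosen in such a way that
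\begin{equation} \label{A8}
1 \leq Y \approx 1 + \En; \quad \mbox{consequently} \quad \| \vr \|_{5/3} \lesssim Y^{3/5}, \quad \| \vr \vu \|_1 \leq \sqrt{2 m_0 \En} \lesssim Y^{1/2}.
\end{equation}
The integrals that remain are bounded by means of \eqref{w4}, \eqref{A4} and \eqref{A8}:
\begin{gather*}
\intO{ \Big( |\vr \partial_t M| + |\vB \cdot \partial_t \bB| + \zeta |\Curl \vB \cdot \Curl \bB| \Big) } \lesssim 1 + \| 1 + \vt \|_2 \| \vB \|_{1,2} \lesssim D^{\frac12 + \frac1\beta}, \\
\intO{ \vr s \, |\partial_t \Theta + \vu \cdot \Grad \Theta| } \lesssim \delta \big( m_0 + \| \vr \vu \|_1 \big) + c(\delta) \big( 1 + \| \vt \|_6^3 \big) \big( 1 + \| \vu \|_2 \big) \lesssim \delta Y^{1/2} + c(\delta) D^{\frac12 + \frac3\beta}.
\end{gather*}
Both exponents of $D$ are less than one because $\beta > 6$. After applying Young's inequality and renaming $\delta$, we arrive at
\begin{equation} \label{energy}
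Y' + \frac12 D \leq \delta Y^{1/2} + c(\delta) \quad \mbox{for every}\ \delta > 0.
\end{equation}
In particular, $Y$ is a.e.\ the sum of a non--increasing and a continuous function, so $Y \in L^\infty_{\rm loc}(T,\infty)$.

\subsection{Pressure estimates}

\begin{Lemma} \label{L}
Let $I = \intO{ \vr \vu \cdot \Bog[\vr^{1/15}] }$. There are constants $c_1, c_2 > 0$ such that
\begin{equation} \label{pressure}
|I| \leq c_2 Y^{1/2}, \qquad c_1 Y^{11/10} \leq I' + c_2 Y^{3/5} D.
\end{equation}
\end{Lemma}

\begin{proof}
{\bf Step 1: The test function.}
Choose $\lambda_k \in C_c(0,\infty)$ with $0 \leq \lambda_k \nearrow 1$, and let
\[
b_k(z) = \frac{1}{15} \int_0^{z^+} \lambda_k(y) \, y^{-14/15} \,\mathrm{d}y, \qquad \bfphi = \Bog[b_k(\vr)].
\]
The functions $b_k$ are admissible in \eqref{w9}. For $z \geq 0$ they satisfy $0 \leq b_k(z) \nearrow z^{1/15}$ and $0 \leq z b_k'(z) \leq z^{1/15}$. Thus the $L^{15}$ norms of $b_k(\vr)$ and of $b_k(\vr) - \vr b_k'(\vr)$ are at most $m_0^{1/15}$. By \eqref{w9} and the embedding $W^{1,30/23} \hookrightarrow L^{30/13}$, every $\xi \in C^1(\overline{\Omega})$ satisfies
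\[
\left| \ddt \intO{ b_k(\vr) \xi } \right| \lesssim \| \vu \|_6 \| \Grad \xi \|_{30/23} + \| \Div \vu \|_2 \| \xi \|_{30/13} \lesssim D^{1/2} \| \xi \|_{1,30/23}.
\]
Hence \eqref{Bog} gives, uniformly in $k$,
\begin{equation} \label{A9}
\| \bfphi \|_\infty \lesssim \| \bfphi \|_{1,15} \lesssim 1, \qquad \| \partial_t \bfphi \|_{30/7} \lesssim D^{1/2}.
\end{equation}
In the same way $\| \Bog[\vr^{1/15}] \|_\infty \lesssim 1$, so $|I| \lesssim Y^{1/2}$ by \eqref{A8}. In the norms dual to \eqref{A9}, the bounds \eqref{A4} and \eqref{A8} yield
\begin{equation} \label{A10}
\begin{gathered}
\| \vc{f} \|_1 \lesssim Y^{1/2}, \qquad \| \vr \vu \|_{30/23} \leq \| \vr \|_{5/3} \| \vu \|_6 \lesssim Y^{3/5} D^{1/2}, \\
\| \mathbb{T} \|_{15/14} \lesssim \| \vr \|_{5/3} \| \vu \|_6^2 + \| 1 + \vt \|_4 \| \Grad \vu \|_2 + \| \vB \|_6^2 \lesssim Y^{3/5} D.
\end{gathered}
\end{equation}

\medskip
\noindent {\bf Step 2: The momentum equation.}
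Testing \eqref{w10} with $\bfphi$ gives
\begin{equation} \label{A11}
\ddt \intO{ \vr \vu \cdot \bfphi } = \intO{ \Big( p \, \big( b_k(\vr) - \langle b_k(\vr) \rangle \big) + \mathbb{T} : \Grad \bfphi + \vc{f} \cdot \bfphi + \vr \vu \cdot \partial_t \bfphi \Big) }.
\end{equation}
To justify this, let the subscript $h$ denote mollification in time. At a fixed time, \eqref{w10} implies
\[
\intO{ \partial_t (\vr \vu)_h \cdot \vc{w} } = \intO{ \big( p_h \Div \vc{w} + \mathbb{T}_h : \Grad \vc{w} + \vc{f}_h \cdot \vc{w} \big) }, \qquad \vc{w} \in C^\infty_c(\Omega; \R^3).
\]
This extends to $\vc{w} = \Bog[g]$ with $g \in L^\infty(\Omega)$, because $g - \langle g \rangle$ is a bounded a.e.\ limit of $C^\infty_c$ functions with zero mean. Take $\vc{w} = \bfphi_h$, add $\intO{ (\vr \vu)_h \cdot \partial_t \bfphi_h }$ to both sides, and let $h \to 0$. By \eqref{A9}, \eqref{A10} and the boundedness of $b_k$, each product has one factor converging strongly and the other weakly--$*$ in the dual space. This proves \eqref{A11}.

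Since $\langle b_k(\vr) \rangle \intO{p} \lesssim Y$, relations \eqref{A9}--\eqref{A11} imply
\[
\intO{ p \, b_k(\vr) } \leq \ddt \intO{ \vr \vu \cdot \Bog[b_k(\vr)] } + c \big( Y + Y^{3/5} D \big).
\]
Let $k \to \infty$, using monotone convergence on the left and dominated convergence on the right. As $p \geq p_\infty \vr^{5/3}$, we obtain
\begin{equation} \label{A12}
p_\infty X \leq I' + c \big( Y + Y^{3/5} D \big), \qquad X = \intO{ \vr^{26/15} }.
\end{equation}

\medskip
\noindent {\bf Step 3: Interpolation.}
H\"older's inequality gives
\[
\intO{ \vr^{5/3} } \leq m_0^{1/11} X^{10/11}, \qquad \| \vr \|_{3/2} \leq m_0^{1/6} \| \vr \|_{5/3}^{5/6} \lesssim Y^{1/2}.
\]
Together with \eqref{w3} and \eqref{A4}, this shows that
\[
Y \lesssim 1 + \intO{ \vr^{5/3} } + \| \vr \|_{3/2} \| \vu \|_6^2 + \| \vt \|_4^4 + \| \vB \|_2^2 \lesssim X^{10/11} + Y^{1/2} D.
\]
Multiplying by $Y^{1/10}$ and using Young's inequality, we find $Y^{11/10} \lesssim X + Y^{3/5} D$. Insert this in \eqref{A12}. The term $cY$ there is bounded by an arbitrarily small multiple of $Y^{11/10}$ plus a constant, and $1 \leq Y^{3/5} D$. This proves \eqref{pressure}.
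\end{proof}

\subsection{Proof of Theorem \ref{T}}

We use a one--sided chain rule. If $y \in L^\infty_{\rm loc}$ has a positive lower bound, $g \in L^1_{\rm loc}$, and $\Phi \in C^1(0,\infty)$ is non--decreasing, then
\begin{equation} \label{chain}
y' \leq g \quad \Longrightarrow \quad \Phi(y)' \leq \Phi'(y) \, g.
\end{equation}
Indeed, the mollified functions satisfy $\Phi(y_h)' \leq \Phi'(y_h) g_h$, and we may let $h \to 0$.

The Lyapunov function is
\[
\Ly = 2 c_2 Y^{8/5} - I, \qquad c_2 Y^{8/5} \leq \Ly \leq 3 c_2 Y^{8/5}.
\]
By \eqref{energy}, \eqref{pressure} and \eqref{chain},
\[
\Ly' \leq \frac{16}{5} c_2 Y^{3/5} \left( - \frac12 D + \delta Y^{1/2} + c(\delta) \right) + c_2 Y^{3/5} D - c_1 Y^{11/10}.
\]
The terms containing $D$ have a negative sum. The constants $c_1, c_2$ do not depend on $\delta$, so we may take $\delta = 5 c_1 / (32 c_2)$. This leaves $\Ly' \leq - \frac{c_1}{2} Y^{11/10} + c Y^{3/5}$. By Young's inequality,
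\begin{equation} \label{ode}
\Ly' + c_3 \Ly^{11/16} \leq c_4
\end{equation}
with positive constants $c_3, c_4$.

It remains to integrate \eqref{ode}. The function $y = \Ly^{5/16} \approx 1 + \sqrt{\En}$ satisfies
\[
y' \leq \frac{5}{16} \big( c_4 \, y^{-11/5} - c_3 \big).
\]
Choose a constant $y_*$ such that the right--hand side is at most $- c_3/4$ for $y \geq y_*$. By \eqref{chain}, the function $([y - y_*]^+)^2$ is non--increasing outside a null set of times. So if $y(t) > y_*$, then $y > y_*$ a.e.\ in $(T,t)$, and $y' \leq - c_3/4$ there. Therefore
\[
y(t) \leq \max \left\{ y_*, \ y(t_0) - \frac{c_3}{4} (t - t_0) \right\}
\]
for $t_0 < t$ outside a null set. This gives \eqref{main} for a sufficiently large $A$.

Finally, \eqref{main} shows that $\En(t) \leq A^2$ for a.a.\ $t > t_0 + A^2 \sqrt{\En(t_0)}$. Since $\En(t_0)$ is finite for a.a.\ $t_0$, we obtain \eqref{main2}. Letting $t_0 \to T+$ yields the stated value of $\tau$. \qed

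\section{Concluding discussion}
\label{C}

\subsection{The magnetic boundary conditions}

Hypothesis \eqref{p8} enters \cite{BF} through the integral in \eqref{A6}. There the small factor comes from an extension of $\vc{b}_\tau$ that is small in $L^3$. Using it requires an integration by parts, and the no--slip condition on $\Gamma^{\vB}_D$ removes the boundary term. Here the small factor comes from \eqref{A5}, and no boundary term arises. The physical reason is that strong dissipation heats the interior of the fluid, and by \eqref{w5} a hot fluid is more viscous. The large test temperature registers this effect.

\subsection{Entering time, asymptotic compactness}

The iteration in \cite{BF} bounds the entering time by a linear function of $\En_T$, while \eqref{ode} gives the order $\sqrt{\En_T}$. We have not tried to optimize $A$, which grows rapidly with the data because of the logarithmic cut--off.

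The asymptotic compactness of trajectories \cite[Theorem 4.1]{BF} is a separate result, and we do not reprove it. It takes the absorbing set as an input, and Theorem \ref{T} supplies the energy bounds that it requires.

\begin{thebibliography}{99}

\bibitem{ABDG} C.~Amrouche, C.~Bernardi, M.~Dauge, and V.~Girault. Vector potentials in three-dimensional non-smooth domains. \emph{Math. Methods Appl. Sci.} 21 (1998), 823--864.

\bibitem{BF} J.~B\v rezina and E.~Feireisl. Compressible magnetohydrodynamics as a dissipative system. \emph{J. Math. Soc. Japan} (2025), doi:10.2969/jmsj/92789278. Numbering refers to arXiv:2303.06886.

\bibitem{CF} N.~Chaudhuri and E.~Feireisl. Navier--Stokes--Fourier system with Dirichlet boundary conditions. \emph{Appl. Anal.} 101 (2022); arXiv:2106.05315.

\bibitem{FZZ} D.~Fang, R.~Zi, and T.~Zhang. Decay estimates for isentropic compressible Navier--Stokes equations in bounded domain. \emph{J. Math. Anal. Appl.} 386 (2012); arXiv:1104.2516.

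\bibitem{FGKS} E.~Feireisl, P.~Gwiazda, Y.-S.~Kwon, and A.~\'Swierczewska-Gwiazda. Mathematical theory of compressible magnetohydrodynamics driven by non-conservative boundary conditions. arXiv:2304.00522.

\bibitem{FP} E.~Feireisl and H.~Petzeltov\'a. Bounded absorbing sets for the Navier--Stokes equations of compressible fluid. \emph{Comm. Partial Differential Equations} 26 (2001), 1133--1144.

\bibitem{FS} E.~Feireisl and A.~\'Swierczewska-Gwiazda. The Rayleigh--B\'enard problem for compressible fluid flows. \emph{Arch. Ration. Mech. Anal.} 247 (2023); arXiv:2110.10198.

\bibitem{Galdi} G.~P.~Galdi. \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}. Second edition, Springer, New York, 2011.

\bibitem{GHH} M.~Gei{\ss}ert, H.~Heck, and M.~Hieber. On the equation $\mathrm{div}\, u = g$ and Bogovskii's operator in Sobolev spaces of negative order. In \emph{Partial Differential Equations and Functional Analysis}, Oper. Theory Adv. Appl. 168, Birkh\"auser, Basel, 2006, 113--121.

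\bibitem{Hopf} E.~Hopf. Ein allgemeiner Endlichkeitssatz der Hydrodynamik. \emph{Math. Ann.} 117 (1941), 764--775.

\bibitem{LN} P.~Lewintan and P.~Neff. $L^p$-trace-free generalized Korn inequalities for incompatible tensor fields in three space dimensions. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 152 (2022); arXiv:2004.05981.

\bibitem{OK} B.~Opic and A.~Kufner. \emph{Hardy-type Inequalities}. Longman, Harlow, 1990.

\bibitem{PSW} Y.-F.~Peng, X.~Shi, and Y.~Wu. Exponential decay for Lions--Feireisl's weak solutions to the barotropic compressible Navier--Stokes equations in 3D bounded domains. \emph{Indiana Univ. Math. J.} 70 (2021); see also arXiv:1805.06352.

\bibitem{SX} X.~Song and C.~Xiong. Uniform exponential stability for finite energy weak solutions to the barotropic compressible Navier--Stokes equations with large potential external forces. arXiv:2610.35320.

\end{thebibliography}

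\end{document}
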